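\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\overline\partial}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tro}{\operatorname{tr}_\omega}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Dixmier traces on weakly pseudoconvex domains]
{Dixmier traces of Toeplitz and Hankel operators on weakly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dixmier trace, Macaev classes, Toeplitz operators, Hankel operators,
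$\dbar$-Neumann operator, Levi form, plurisubharmonic envelopes}

\begin{abstract}
We determine the bounded pseudoconvex domains with real analytic boundary in
$\C^d$ on whose Bergman space the products of $d$ commutators of Toeplitz
operators have Dixmier traces. They are those for which $\det L/\lambda_1^d$ is
integrable, $L$ being the Levi form and $\lambda_1$ its least eigenvalue. The
same condition is necessary and sufficient for the $\dbar$-Neumann Laplacian to
have $O(t^d)$ eigenvalues below $t$. Under it we compute the traces and the Weyl
asymptotics of Hankel operators. The results also hold on all smooth convex
domains and all smooth pseudoconvex domains in $\C^2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks which domains in $\C^d$ carry a Dixmier trace formula for
Toeplitz operators. In one variable the boundary plays no role: on the Bergman
space of any bounded planar domain, and for $f$ holomorphic near its closure,
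$\tr[T_f^*,T_f]=\pi^{-1}\int|f'|^2\,dm$ \cite{AFJP}. On the unit ball of $\C^d$,
$d\ge2$, commutators of Toeplitz operators with smooth symbols are in general
only in the class $\cL^{d,\infty}$. Helton and Howe \cite{HH} recovered a trace by
anti-symmetrizing $2d$ operators. Engli\v s, Guo and Zhang \cite{EGZ} showed that
the Dixmier trace of a product of $d$ commutators is the integral of a product
of boundary Poisson brackets, and Engli\v s and Zhang \cite{EZ} extended this to
strictly pseudoconvex domains by the calculus of Boutet de Monvel and Guillemin
\cite{BG}. The brackets involve the inverse of the Levi form. At a weakly
pseudoconvex point the integrand is therefore singular, and the calculus is not
available. We shall see that, for large classes of domains, the convergence of
this singular integral is the only obstruction.

Throughout, $\Omega\subset\C^d$, $d\ge2$, is a bounded pseudoconvex domain with
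$C^\infty$ boundary. We write $P$ for the projection of $L^2(\Omega)$ onto the
Bergman space $A^2(\Omega)$, $T_f=PfP$ and $H_f=(1-P)fP$ for the Toeplitz and
Hankel operators, $N$ for the $\dbar$-Neumann operator on $(0,1)$-forms, and
$$
A=\sum_{j=1}^d[T_{z_j}^*,T_{z_j}]=\sum_{j=1}^dH_{\bar z_j}^*H_{\bar z_j}.
$$
Let $L$ be the Levi form, that is, the complex Hessian of the signed distance to
$\bO$ restricted to the complex tangent space. Let
$0\le\lambda_1\le\dots\le\lambda_{d-1}$ be its eigenvalues, $W=\{\lambda_1=0\}$,
and $\sigma$ the surface measure. On $\bO\setminus W$ put
$$
J=\frac{\det L}{\lambda_1^d},\qquad d\nu=\frac{\det L}{4d\pi^d}\,d\sigma,
\qquad\text{and let}\qquad I(\Omega)=\int_{\bO\setminus W}J\,d\sigma .
$$

Suppose that $\bO$ is real analytic, or that $\Omega$ is convex, or that $d=2$.
Our main result (Theorems \ref{formula} and \ref{criterion}) is that
$$
A\in\cL^{d,\infty}\iff N\in\cL^{d,\infty}\iff I(\Omega)<\infty,
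$$
and that in this case
$$
\tro\,[T_{f_1},T_{g_1}]\cdots[T_{f_d},T_{g_d}]
=\int\{f_1,g_1\}_b\cdots\{f_d,g_d\}_b\,d\nu
$$
for all smooth symbols, with the bracket of Definition \ref{bracket}. We also
obtain a Weyl law for each Hankel operator. In particular, on every domain in
these three classes the singular values of $A$ satisfy
$$
\lim_{n\to\infty}n\,\mu_n(A)^d=\int(\tr L^{-1})^d\,d\nu\ \in(0,\infty].
$$
For other smooth domains our result is not quite complete. The condition
$I(\Omega)<\infty$ is always necessary, and on domains of finite type all the
conclusions follow from the slightly stronger condition
\begin{equation}\label{dini}
\int_{\bO\setminus W}J\,\log^d(2+1/\lambda_1)\,d\sigma<\infty .
\end{equation}

The exponent $d$ is the smallest possible one \cite{GS}. For strictly
pseudoconvex domains, $N\in\cL^{d,\infty}$ is part of M\'etivier's Weyl law
\cite{Me}. On domains of finite type in $\C^2$, Schatten class Hankel operators
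were studied by Krantz, Li and Rochberg \cite{KLR}, and Fu \cite{Fu} proved that
the $\dbar$-Neumann Laplacian has $O(t^{m+1})$ eigenvalues below $t$ if the type
is $2m$. In higher dimensions one can deduce eigenvalue bounds from subelliptic
estimates; see \cite{Sa} for recent results of this kind. Such bounds do not
reach the exponent $d$ when $W\ne\emptyset$. In fact the type does not decide
the question, as the examples at the end of the paper show.

For $d\ge3$ no general description of the Bergman kernel near $W$ is available,
even for real analytic boundaries, and we do not use one. In Section 2 we
replace the Levi form by the Hessian of a plurisubharmonic envelope and bound
the Monge--Amp\`ere mass of the non-contact set by the integral of $J$. In
Section 3 we turn this mass into a count of eigenvalues, which shows that a small
neighborhood of $W$ contributes little. In Section 4 we treat the rest of the
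boundary by \cite{EZ}.

Several ideas are borrowed. The use of an envelope is modelled on the proof of
the Morse inequality in \cite{WN}; see \cite{Be} for envelopes in the theory of
Bergman kernels. The weighted estimate for $\dbar$ follows \cite{DoF,BC}, and the
notion of self-bounded gradient is from \cite{Mc}. Counting holomorphic functions
by means of logarithmic poles is familiar from Zakharyuta's approach to
Kolmogorov widths, see \cite{Ni}. The passage from bounds to asymptotics is the
method of Birman and Solomyak \cite{BS}.

\section{Plurisubharmonic envelopes and the Levi form}

Let $dm$ be Lebesgue measure. We write $u''=(u_{j\bar k})$ for the complex
Hessian, $u''(X)$ for its quadratic form, and $e_j$ for the $j$-th elementary
symmetric function of the eigenvalues of a matrix. We normalize $d^c$ so that
$(dd^cu)^d=\det u''\,dm$. A smooth plurisubharmonic function $u$ has
\emph{self-bounded gradient} with constant $b$ if
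$|\partial u(X)|^2\le b\,u''(X)$ for all $X$. This property is preserved by sums.
Constants in $\lesssim$ and $\approx$ depend only on $\Omega$ unless a subscript
says otherwise.

\begin{lemma}\label{levi}
Suppose that $I(\Omega)<\infty$. Then $\sigma(W)=0$. If $d=2$, then $\Omega$ is of
type at most $4$. If $\bO$ is real analytic, then $\Omega$ is of finite type and
\eqref{dini} holds.
\end{lemma}

\begin{proof}
The function $\lambda_1$ is Lipschitz and $J\ge1/\lambda_1$. Hence the gradient
of $\min(1,\lambda_1/\varepsilon)$ has $L^1$ norm
$\lesssim\int_{0<\lambda_1<\varepsilon}J\,d\sigma$, which tends to $0$ with
$\varepsilon$. So the indicator of $\bO\setminus W$ has zero distributional
gradient. As $\bO$ is connected and has strictly pseudoconvex points,
$\sigma(W)=0$.

Let $d=2$ and let $x$ be a point of type greater than $4$. The smooth function
$\lambda_1\ge0$ vanishes at $x$, and its Hessian at $x$ vanishes on the complex
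tangent plane. In coordinates $(y,s)\in\mathbb R^2\times\mathbb R$ adapted to this
plane, Taylor's formula and positivity give $\lambda_1\lesssim|y|^4+s^2$. Then
$1/\lambda_1$ is not integrable, a contradiction.

A compact real analytic boundary is of finite type \cite{DF}. We have
$J\approx e_{d-2}(L)^d(\det L)^{1-d}$, where $e_{d-2}(L)$ and $\det L$ are real
analytic. After a resolution of singularities \cite{BM}, these two functions and
the Jacobian are locally monomials times units. Integrability of $J$ is then a
finite set of strict inequalities for the exponents, so
$J(\det L)^{-\varepsilon}$ is integrable for some $\varepsilon>0$. Since
$\lambda_1\gtrsim\det L$, this gives \eqref{dini}.
\end{proof}

The next estimate is the basis of the paper. It says that the Hessian of a
function can be raised to a level $\kappa$ at a cost controlled by the set where
it was below a multiple of $\kappa$.

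\begin{proposition}\label{envelope}
Let $\psi$ be a smooth strictly plurisubharmonic exhaustion of a bounded open set
$D\subset\C^d$, with self-bounded gradient, and suppose that the least eigenvalue
$\lambda_{\min}(\psi'')$ tends to $\infty$ at $\partial D$. For $\kappa>0$ let
$\varphi$ be the largest function such that $\varphi\le\psi$ and
$\varphi-\kappa|z|^2$ is plurisubharmonic. Then $\varphi\in C^{1,1}_{\rm loc}(D)$,
the set $U=\{\varphi<\psi\}$ is relatively compact in $D$, and
\begin{equation}\label{mass}
\mathfrak m:=\int_U\det\varphi''\,dm\le
2\kappa\int_{\{\lambda_{\min}(\psi'')\le2d\kappa\}}e_{d-1}(\psi'')\,dm .
\end{equation}
\end{proposition}

\begin{proof}
Let $q=\kappa(\sup_D|z|^2-|z|^2)$, and let $0\le\chi\le1$ be smooth, equal to $1$
on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Consider $\psi-q\chi(\psi/T)\le\psi$.
On $\{\psi\le T\}$ its Hessian is $\psi''+\kappa$. On $\{\psi\ge T\}$ its Hessian
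is at least $\psi''-CT^{-1}(\psi''+1)$, by the gradient bound, and this exceeds
$\kappa$ for large $T$. Thus $\varphi$ exists and equals $\psi$ on
$\{\psi\ge2T\}$.

Take an open set $D_1$ with $U\Subset D_1\Subset D$. For a suitable $C$ and all
small $h$, the function
$\varphi_h=\frac12(\varphi(\cdot+h)+\varphi(\cdot-h))-C|h|^2$ is at most $\psi$ on
$D_1$. So $\max(\varphi,\varphi_h)$, continued by $\varphi$ outside $D_1$, is a
competitor, and $\varphi_h\le\varphi$. The real Hessian of $\varphi$ is therefore
bounded above on $D_1$. Its trace is nonnegative, so it is bounded.

By balayage $\varphi-\kappa|z|^2$ is maximal on the open set $U$, so its
Monge--Amp\`ere measure vanishes there \cite{BT}. Thus
$\lambda_{\min}(\varphi'')=\kappa$, and
$\det\varphi''\le\kappa\,e_{d-1}(\varphi'')$, almost everywhere on $U$. Outside $U$
we have $\varphi''=\psi''$ almost everywhere. Now $e_{d-1}(u'')\,dm$ is a constant
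multiple of $dd^c|z|^2\wedge(dd^cu)^{d-1}$, and $\varphi-\psi$ has compact support.
Two applications of Stokes' theorem give
$$
\int_U\det\psi''\,dm=\mathfrak m\le\kappa\int_Ue_{d-1}(\varphi'')\,dm
=\kappa\int_Ue_{d-1}(\psi'')\,dm .
$$
Where $\lambda_{\min}(\psi'')>2d\kappa$ we have
$\kappa\,e_{d-1}(\psi'')\le\frac12\det\psi''$. This part of the right side is at
most $\mathfrak m/2$, and \eqref{mass} follows.
\end{proof}

\begin{lemma}\label{tests}
In the situation of Proposition \ref{envelope} the following hold.

{\rm(a)} If $\Psi\le\psi$ is plurisubharmonic and locally bounded on $D$, then
$\int_{\{\varphi<\Psi\}}(dd^c\Psi)^d\le\mathfrak m$.

{\rm(b)} If $\Lambda$ has self-bounded gradient with constant $b$ on $D$, then
$\int_{\{\varphi<\psi-1\}}\det\Lambda''\,dm\le C_d\,b^d\,\mathfrak m$.
\end{lemma}

\begin{proof}
Since $\{\varphi<\Psi\}\subset U\Subset D$, (a) is the comparison principle
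\cite{BT}. For (b) put $u=1-e^{\varphi-\psi}$ and $\tilde\varphi=\psi-u$. Then
$0\le u\le1$, $u=0$ outside $U$, and
\begin{equation}\label{tilde}
\tilde\varphi''\ge u\,\psi''+(1-u)\,\varphi''\ge\kappa\,e^{\varphi-\psi}.
\end{equation}
Let $T=(dd^c\Lambda)^j\wedge(dd^c\tilde\varphi)^{d-1-j}$ and $p\ge2$. Integration
by parts, the Cauchy--Schwarz inequality and
$d\Lambda\wedge d^c\Lambda\le b\,dd^c\Lambda$ give
$$
\int u^p\,dd^c\Lambda\wedge T\le bp^2\int u^{p-2}\,du\wedge d^cu\wedge T
\le bp^2\int u^{p-1}\,dd^c\tilde\varphi\wedge T .
$$
In the last step we integrated by parts again and used
$-dd^cu\le dd^c\tilde\varphi$. Taking $p=d+1,\dots,2$ in turn, we get
$\int u^{d+1}(dd^c\Lambda)^d\le C_db^d\int_U(dd^c\tilde\varphi)^d$. The last
integral equals $\mathfrak m$ by Stokes' theorem.
\end{proof}

We apply this to small pieces of $\Omega$. Let $\delta$ be the distance to $\bO$,
and let $\rho$ be a smooth defining function equal to $-\delta e^{-|z|^2}$ in
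$\Omega$ near $\bO$. For $z$ near $\bO$ write $X=X_\tau+X_\nu$, with
$X_\tau\in\ker\partial\rho(z)$ and $X_\nu$ orthogonal to this space. Let
$m_1\le\dots\le m_{d-1}$ be the eigenvalues of $\rho''$ on $\ker\partial\rho(z)$.
By Oka's lemma $-\log(-\rho)-|z|^2$ is plurisubharmonic, so $m_1\ge|\rho|$. The
$m_j$ are Lipschitz and equal $e^{-|z|^2}\lambda_j$ on $\bO$. Consequently
\begin{equation}\label{mj}
m_j(z)\approx\lambda_j+\delta(z),
\end{equation}
where $\lambda_j$ is evaluated at the boundary point nearest to $z$.

For $a\in\C^d$ and small $R>0$ put
$$
D_a=\Omega\cap B(a,4R),\qquad D_a'=\Omega\cap B(a,R),\qquad
I_a=\int_{\bO\cap B(a,12R)}J\,d\sigma .
$$
Suppose that $\dist(a,\bO)\le4R$. For $\eta\ge0$ let $t=-\rho-\eta$, and on
$D_a\cap\{t>0\}$ define
$$
\psi_\eta=-\log t+\beta,\qquad\beta=-\log(16R^2-|z-a|^2).
$$
The function $\beta$ has self-bounded gradient with constant $1$, and its Hessian
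has the eigenvalues $e^\beta\ge(4R)^{-2}$ and $16R^2e^{2\beta}$. We have
$\rho''(X)=\rho''(X_\tau)+O(|X||X_\nu|)$ and
$|X||X_\nu|/t\le\varepsilon|X_\nu|^2/t^2+|X|^2/\varepsilon$. Hence, for small $R$,
\begin{equation}\label{hess}
\psi_\eta''(X)\approx\frac{\rho''(X_\tau)}t+\frac{|X_\nu|^2}{t^2}+\beta''(X).
\end{equation}
In particular $\psi_\eta$ has self-bounded gradient, with a constant $b_0$ that
depends only on $\Omega$. From now on $\psi$ denotes $\psi_0$.

\begin{proposition}\label{local}
Let $I(\Omega)<\infty$, $M\ge1$ and $\dist(a,\bO)\le4R$, with $R$ small. There is
an open set $E_a\subset D_a'$ with the following properties.

{\rm(i)} Every $\dbar$-closed $(0,1)$-form $g\in L^2(D_a')$ is of the form
$\dbar v$, where
$$
\int_{D_a'}|v|^2\,dm\le CR^2\int_{D_a'}(M^{-1}+1_{E_a})|g|^2\,dm
$$
and $C$ does not depend on $M$.

{\rm(ii)} If $\Psi\le\psi$ is plurisubharmonic and locally bounded on $D_a$, then
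$\int_{E_a\cap\{\Psi\ge\psi-1\}}(dd^c\Psi)^d\lesssim_MR^{-2d}I_a$.

{\rm(iii)} If $\Lambda$ has self-bounded gradient with constant $b$ on $D_a$, then
$\int_{E_a}\det\Lambda''\,dm\lesssim_Mb^dR^{-2d}I_a$.
\end{proposition}

\begin{proof}
Let $\kappa=MR^{-2}$ and $\eta>0$. By \eqref{mj} and \eqref{hess}, Proposition
\ref{envelope} applies to $\psi_\eta$. Let $\varphi_\eta$ be the envelope and
$\mathfrak m_\eta$ its mass.

Consider a point where $\lambda_{\min}(\psi_\eta'')\le2d\kappa$. There
$e^\beta\lesssim\kappa$, so $\beta''\lesssim_M\kappa$. Also
$\min(m_1/t,t^{-2})\lesssim\kappa$, so $t\gtrsim(\lambda_1+\eta)/\kappa$. As
$\delta\approx t+\eta$, it follows that
$$
\frac{m_j}t+\kappa\lesssim\kappa\,\frac{\lambda_j+\eta}{\lambda_1+\eta}
\le\kappa\,\frac{\lambda_j}{\lambda_1}.
$$
Finally $\kappa\lesssim_Mt^{-2}$, because $t\lesssim R$. Therefore
$e_{d-1}(\psi_\eta'')\lesssim_M\kappa^{d-2}t^{-2}\prod_j(\lambda_j/\lambda_1)$. We
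integrate first along the normals, over $t\gtrsim\lambda_1/\kappa$, and then over
$\bO\cap B(a,12R)$. Since $\sigma(W)=0$, \eqref{mass} gives
\begin{equation}\label{meta}
\mathfrak m_\eta\lesssim_MR^{-2d}I_a .
\end{equation}

As $\eta\downarrow0$, $\psi_\eta$ decreases to $\psi$ and $\varphi_\eta$ decreases to
a function $\varphi\le\psi$ on $D_a$. We have $\varphi\ge\psi-16M$, since
$\psi_\eta+\kappa|z-a|^2-16M$ is a competitor. Also $\varphi-\kappa|z|^2$ is
plurisubharmonic. Put $E_a=D_a'\cap\{\varphi<\psi-1\}$. Each point of $E_a$
satisfies $\varphi_\eta<\psi-1\le\psi_\eta-1$ for all small $\eta$. So (ii) and
(iii) follow from Lemma \ref{tests}, \eqref{meta} and Fatou's lemma.

For (i) it suffices to find a solution with
\begin{equation}\label{df}
\int|v|^2\,dm\le CR^2\int\frac{|g|^2}{1+Me^{\varphi-\psi}}\,dm .
\end{equation}
By exhaustion, mollification and passage to a weak limit, we may work on a
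pseudoconvex open set relatively compact in $D_a'$, and assume that $\varphi$ is
smooth, $\varphi\le\psi$ and $\varphi''\ge\kappa$. Let
$\tilde\varphi=\psi-1+e^{\varphi-\psi}$, $\theta=1/(4b_0)$ and
$\Theta=\theta(\psi+\tilde\varphi)''$. Let $v$ be the solution of least norm for
the weight $e^{-\theta\tilde\varphi}$. Then $ve^{\theta\psi}$ is orthogonal to the
holomorphic functions for the weight $e^{-\theta(\psi+\tilde\varphi)}$, and
H\"ormander's estimate (in the form given in \cite{De}) yields
$$
\int|v|^2e^{\theta(\psi-\tilde\varphi)}\,dm\le
\int|g+\theta v\,\dbar\psi|_\Theta^2\,e^{\theta(\psi-\tilde\varphi)}\,dm .
$$
Here $|\cdot|_\Theta$ is the norm on forms dual to $\Theta$. As
$|\theta\dbar\psi|_\Theta\le\frac12$, the term with $v$ can be absorbed. Moreover
$0\le\psi-\tilde\varphi\le1$, and $\Theta\gtrsim R^{-2}(1+Me^{\varphi-\psi})$ by
\eqref{tilde} and \eqref{hess}. This proves \eqref{df}.
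\end{proof}

\section{Singular values of the canonical solution operator}

For a bounded operator $X$ let $\mu_1\ge\mu_2\ge\cdots$ be its singular values
(approximation numbers) and $n(s;X)=\#\{j:\mu_j>s\}$. Thus $n(s;X)$ is the least
codimension of a subspace on which $\|Xu\|\le s\|u\|$. For $p>1$ the class
$\cL^{p,\infty}$ is defined by $\mu_n=O(n^{-1/p})$. As in \cite{Co,EGZ},
$\cL^{1,\infty}$ is the Macaev class, defined by $\sum_{j\le n}\mu_j=O(\log n)$. The
Dixmier traces $\tro$ are defined on it and satisfy
$|\tro X|\le C\limsup n\mu_n(X)$. Put
$$
\Delta(X)=\limsup_{s\to0}s^{2d}n(s;X)=\limsup_{n\to\infty}n\,\mu_n(X)^{2d}.
$$
From $n(s+s';X+Y)\le n(s;X)+n(s';Y)$ one obtains the following standard fact
\cite[\S11.6]{BS}. If $X,X_k\in\cL^{2d,\infty}$ and $\Delta(X-X_k)\to0$, then the
upper and lower limits of $s^{2d}n(s;X_k)$ converge to those of $s^{2d}n(s;X)$.

We first count the holomorphic functions on $D_a$ that have a fixed share of
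their norm on $E_a$. For $F\subset D_a'$ and $0<\tau<1$, let $n_a(\tau,F)$ be the
number of singular values greater than $\tau$ of the restriction map
$A^2(D_a)\to L^2(F)$. In the next two lemmas we keep the hypotheses of
Proposition \ref{local}.

\begin{lemma}\label{good}
Suppose that $\lambda_1\ge R$ on $\bO\cap B(a,12R)$, or that $\Omega$ is convex, or
that $d=2$. Then $n_a(\tau,E_a)\lesssim_{M,\tau}R^{-2d}I_a$.
\end{lemma}

\begin{proof}
Let $K(z)$ be the Bergman kernel of $D_a$ on the diagonal. Computing the
Hilbert--Schmidt norm gives $n_a(\tau,E_a)\le\tau^{-2}\int_{E_a}K\,dm$. By
Proposition \ref{local}(iii) it is enough to find $\Lambda$ on $D_a$, with
self-bounded gradient and uniform constant, such that $K\lesssim\det\Lambda''$ on
$D_a'$.

In the first case take $\Lambda=\psi$. Fix $z\in D_a'$ and write
$$
\rho(z+X)=\rho(z)+2\operatorname{Re}w+\rho''(X)+O(|X|^3),
$$
where $w=w(X)$ is the Levi polynomial. Let $X_1,\dots,X_{d-1}$ be the coordinates
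of $X_\tau$ in an orthonormal eigenbasis of $\rho''$ on $\ker\partial\rho(z)$.
Together with $w$ they are holomorphic coordinates on a neighborhood of fixed
size, with Jacobian $\approx1$, and $|X_\nu|\lesssim|w|+|X_\tau|^2$. Consider the
polydisc
$$
|w|<c\delta,\qquad|X_j|<c\,(m_j/\delta+R^{-2})^{-1/2},
$$
where $\delta=\delta(z)\lesssim R$. On it $|X|\lesssim cR$,
$\rho''(X_\tau)\lesssim c\delta$, and
$|X_\tau|^3\lesssim cR\delta/m_1\lesssim c\delta$. So it lies in $D_a$ if $c$ is
small. The mean value inequality and \eqref{hess} give
$K(z)\lesssim\delta^{-2}\prod_j(m_j/\delta+R^{-2})\lesssim\det\psi''(z)$.

If $\Omega$ is convex, so is $D_a$, and we take for $\Lambda$ its universal barrier
\cite[Theorems 2.5.1 and 2.1.1]{NN}. This is a smooth convex function whose real
Hessian satisfies $(\nabla\Lambda\cdot X)^2\le C_d\nabla^2\Lambda(X,X)$, and
$z+X\in D_a$ whenever $\nabla^2\Lambda(z)(X,X)<1$. Since
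$4\Lambda''(X)=\nabla^2\Lambda(X,X)+\nabla^2\Lambda(iX,iX)$, the gradient is
self-bounded and $D_a$ contains the ellipsoid $z+\{\Lambda''(X)<\frac14\}$. Hence
$K\lesssim\det\Lambda''$.

If $d=2$, then $\Omega$ is of finite type by Lemma \ref{levi}. Let $K_\Omega$ be
its Bergman kernel on the diagonal. Donnelly \cite{Do} proved that
$\log K_\Omega$ has self-bounded gradient. Catlin \cite{Ca2} attached to each $z$
near $\bO$ a radius $r_z$ such that
$$
(\log K_\Omega)''(X)\approx|X_\tau|^2/r_z^2+|X_\nu|^2/\delta^2,
$$
and a polynomial automorphism, with bounded degree and coefficients and Jacobian
$\approx1$, that sends $0$ to $z$ and the bidisc of radii $(cr_z,c\delta)$ into
$\Omega$. For small $c$ the bidisc of radii $(c\min(r_z,R),c\delta)$ is sent into
$D_a$. So $K(z)\lesssim\delta^{-2}(r_z^{-2}+R^{-2})$, and
$\Lambda=\log K_\Omega+|z-a|^2/R^2$ has the required properties.
\end{proof}

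With no information on the Bergman kernel we lose only a logarithm.

\begin{lemma}\label{bad}
Let $\gamma\ge1$ and $F=E_a\cap\{\delta\ge R^\gamma\}$. For all sufficiently small
$R$,
$$
n_a(\tau,F)\lesssim_{M,\tau,\gamma}R^{-2d}\log^d(1/R)\,I_a .
$$
\end{lemma}

\begin{proof}
Let $V\subset A^2(D_a)$ be a subspace of finite dimension $n$ on which
$\int_F|h|^2\,dm\ge\tau^2\|h\|^2$. We must bound $n$. Let $F^+$ be the closed
$\frac12R^\gamma$-neighborhood of $F$. Its distance to $\partial D_a$ is at least
$\frac12R^\gamma$. By the Cauchy estimates there is $k=k(d,\gamma)\ge\gamma$ such
that $|\nabla h|\le R^{-k}\|h\|$ on $F^+$ for all $h\in A^2(D_a)$. Put
$$
r=R^{3k},\qquad\vartheta(z)=\frac{m(F\cap B(z,r))}{m(B(z,r))},\qquad
F'=\{\vartheta\ge\tau^2/2\}.
$$
The set $F'$ is compact, and the balls of radius $r$ centered on it lie in $F^+$.
By subharmonicity $\int\vartheta|h|^2\,dm\ge\int_F|h|^2\,dm$. So
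$\int_{F'}|h|^2\,dm\ge\frac12\tau^2\|h\|^2$ for $h\in V$. As
$m(F')\lesssim R^{2d}$, we get $\|h\|\le\sup_{F'}|h|$ on $V$.

Take a basis $h_1,\dots,h_n$ of $V$ and points $p_1,\dots,p_n\in F'$ that maximize
$|\det(h_i(p_j))|$. Cramer's rule gives $f_i\in V$ with $f_i(p_j)=\delta_{ij}$ and
$|f_i|\le1$ on $F'$. Hence $\|f_i\|\le1$. On $B(p_i,r)$ we then have
$|f_i-1|\le R^{2k}$ and $|f_j|\le R^{2k}$ for $j\ne i$. In particular these balls
are disjoint. Consider the plurisubharmonic function
$$
v=\log\max\Big\{\tfrac12r^2,\ \max_i\,(|z-p_i|^2+r^2)\,|f_i|^4\Big\}.
$$
On $B(p_i,r)$ the $i$-th term exceeds $\frac12r^2=\frac12R^{6k}$, while the terms
with $j\ne i$ are at most $R^{8k}$. There $v-\log(|z-p_i|^2+r^2)$ is
pluriharmonic, and so $\det v''\ge2^{-d-1}r^{-2d}$. Since $p_i\in F'$,
\begin{equation}\label{poles}
\int_F(dd^cv)^d\gtrsim\tau^2n .
\end{equation}

On $D_a$ we have $|f_i|^2\lesssim\dist(z,\partial D_a)^{-2d}$ and
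$e^{-\psi}\lesssim R^2\dist(z,\partial D_a)$. Thus $v\le4d\psi$ for small $R$. On
$F$ we have $4d\psi-v\le\ell:=C_\gamma\log(1/R)$, and we may assume $\ell\ge4d$.
The function
$$
\Psi=(1-4d/\ell)\,\psi+v/\ell
$$
is therefore plurisubharmonic, at most $\psi$ on $D_a$, and at least $\psi-1$ on
$F$. Also $(dd^c\Psi)^d\ge\ell^{-d}(dd^cv)^d$. Now \eqref{poles} and Proposition
\ref{local}(ii) give $\tau^2n\,\ell^{-d}\lesssim_MR^{-2d}I_a$.
\end{proof}

\begin{definition}
We call $\Omega$ \emph{admissible} if $I(\Omega)<\infty$ and one of the following
holds: $\Omega$ is convex; $d=2$; $\Omega$ is of finite type and satisfies
\eqref{dini}.
\end{definition}

By Lemma \ref{levi}, a real analytic domain with $I(\Omega)<\infty$ is admissible.
Let $S=\dbar^*N$ be the canonical solution operator. We recall from \cite{St} that
$S^*u$ is $\dbar$-closed, that $\dbar^*S^*u=(1-P)u$, and that
\begin{equation}\label{km}
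\sum_j\|\dbar g_j\|^2\le\|\dbar g\|^2+\|\dbar^*g\|^2
\end{equation}
for $g=\sum g_j\,d\bar z_j$ in the domains of $\dbar$ and $\dbar^*$.

\begin{proposition}\label{clr}
Let $\Omega$ be admissible. Then $S\in\cL^{2d,\infty}$ and $N\in\cL^{d,\infty}$.
Moreover, for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{small}
\Delta(S\chi)\le\varepsilon+C_\varepsilon\Big(m(Y)+\int_{Y\cap\bO}J\,d\sigma\Big)
\end{equation}
for every compact $Y\subset\overline\Omega$ and every measurable $\chi$ with
$|\chi|\le1_Y$.
\end{proposition}

\begin{proof}
Fix $0<\tau<1$, put $M=\tau^{-2}$, and let $R$ be small. Take a smooth partition
of unity $\{\chi_a\}$, indexed by $a\in(R/\sqrt{2d})\,\mathbb Z^{2d}$, with
$\chi_a\ge0$, $\supp\chi_a\subset B(a,R)$ and $|\nabla\chi_a|\lesssim1/R$. All sums
below run over those $a$ for which $D_a'$ meets $Y$. The balls $B(a,12R)$ have
bounded overlap.

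If $B(a,4R)\subset\Omega$, put $E_a=F_a=B(a,R)$. Then property (i) of Proposition
\ref{local} is H\"ormander's estimate, and $n_a(\tau,F_a)\le C_\tau$ by scaling. For
the other $a$ let $E_a$ be given by Proposition \ref{local}. Put $F_a=E_a$ if
$\Omega$ is convex or $d=2$. In the remaining case, Catlin's subelliptic estimate
\cite{Ca1} and Hardy's inequality provide $0<s<\frac12$ such that
$\|\delta^{-s}g\|\lesssim\|\dbar^*g\|$ for all closed $g$ in the domain of
$\dbar^*$. We then put $F_a=E_a\cap\{\delta\ge R^{1/s}\}$. In all cases such $g$
satisfy
\begin{equation}\label{layer}
\sum_a\int_{E_a\setminus F_a}|g|^2\,dm\lesssim R^2\|\dbar^*g\|^2 .
\end{equation}

Let $n_R=\sum_an_a(\tau,F_a)$. We claim that
\begin{equation}\label{total}
\limsup_{R\to0}R^{2d}n_R\le C_\tau\Big(m(Y)+\int_{Y\cap\bO}J\,d\sigma\Big).
\end{equation}
The interior balls give the first term, and those covered by Lemma \ref{good}
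give the second. Other balls need to be considered only when \eqref{dini} holds.
On each of them $\lambda_1\le CR$ throughout $\bO\cap B(a,12R)$, because
$\lambda_1$ is Lipschitz. By Lemma \ref{bad} their contribution to $R^{2d}n_R$ is
at most
$$
C_\tau\int_{\{\lambda_1\le CR\}}J\,\log^d(1/\lambda_1)\,d\sigma,
$$
which tends to $0$. This proves \eqref{total}.

Now let $g$ be closed and in the domain of $\dbar^*$, and put
$x=R\|\dbar^*g\|$, $y=\|g\|$. Solve $\dbar v_a=g$ on $D_a'$ as in Proposition
\ref{local}(i). Then
$\langle\chi_ag,g\rangle=\langle\dbar^*(\chi_ag),v_a\rangle$, and summation gives
\begin{equation}\label{dual}
\int_Y|g|^2\,dm\lesssim(x+y)\Big(\tau^2y^2+\sum_a\int_{E_a}|g|^2\,dm\Big)^{1/2}.
\end{equation}
Let $h_a$ be obtained by projecting each coefficient of $g|_{D_a}$ onto
$A^2(D_a)$. H\"ormander's estimate on $D_a$ and \eqref{km} give
$\sum_a\int_{D_a}|g-h_a|^2\,dm\lesssim x^2$. By imposing at most $d\,n_R$ linear
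conditions on $g$ we can arrange that
$\int_{F_a}|h_a|^2\,dm\le\tau^2\int_{D_a}|g|^2\,dm$ for all $a$. Then, in view of
\eqref{layer}, the right side of \eqref{dual} is
$\lesssim(x+y)(\tau y+x)\lesssim\tau y^2+x^2/\tau$. We take $g=S^*u$ and conclude
that
\begin{equation}\label{main}
\|1_YS^*u\|^2\le C\tau\|S^*u\|^2+C\tau^{-1}R^2\|u\|^2
\end{equation}
on a subspace of codimension at most $d\,n_R$, with $C$ independent of $\tau$.

For $Y=\overline\Omega$ and $C\tau\le\frac12$ this says that
$n(C_\tau R;S)\le d\,n_R$. So $S\in\cL^{2d,\infty}$ by \eqref{total}. For general
$Y$ we impose $n(R/\tau;S)$ further conditions, to ensure that
$\|S^*u\|\le R\|u\|/\tau$. The right side of \eqref{main} is then at most
$2C\tau^{-1}R^2\|u\|^2$. Hence
$$
\Delta(S1_Y)\lesssim\tau^d\Delta(S)+\tau^{-d}\limsup_{R\to0}R^{2d}n_R,
$$
which gives \eqref{small}.

We pass from $S$ to $N$ much as in \cite{CS}. Let $g$ be in the domains of $\dbar$
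and $\dbar^*$, and put $h=\sum(Pg_j)\,d\bar z_j$. As $h=\dbar Sh$, we have
$\|h\|^2=\langle h,g\rangle=\langle h,S^*\dbar^*g\rangle$. Therefore
$$
\|g\|^2\le\sum_j\|S\dbar g_j\|^2+\|S^*\dbar^*g\|^2 .
$$
For $g=N^{1/2}\alpha$, the maps $\alpha\mapsto\dbar g_j$ and
$\alpha\mapsto\dbar^*g$ are contractions by \eqref{km}. Thus
$N^{1/2}\in\cL^{2d,\infty}$.
\end{proof}

\section{The trace formula and the criterion}

In this section all symbols are in $C^\infty(\overline\Omega)$, and $T_f$ and $H_f$
are regarded as operators on $L^2(\Omega)$.

\begin{definition}\label{bracket}
At a point of $\bO\setminus W$ let $Z_1,\dots,Z_{d-1}$ be orthonormal tangent
vectors of type $(1,0)$ that diagonalize $L$. (The vectors
$\partial/\partial z_j$ have length one.) Put
$$
Q(f,g)=\sum_j\frac{\bar Z_jf\;\overline{\bar Z_jg}}{\lambda_j},\qquad
\{f,g\}_b=\sum_j\frac{\bar Z_jf\;Z_jg-Z_jf\;\bar Z_jg}{\lambda_j}.
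$$
For a tuple $f=(f^1,\dots,f^k)$ let $H_f$ be the column of the operators
$H_{f^i}$, and $Q(f)=\sum_iQ(f^i,f^i)$.
\end{definition}

Let $X=H_{f_1}^*H_{g_1}\cdots H_{f_d}^*H_{g_d}$. If $\Omega$ is strictly
pseudoconvex and $\chi$ is smooth, then
\begin{gather}
\tro(X\chi)=\int\chi\prod_{j=1}^dQ(g_j,f_j)\,d\nu,\label{ez}\\
\lim_{s\to0}s^{2d}n(s;H_f\chi)=\int|\chi|^{2d}Q(f)^d\,d\nu.\label{weyl}
\end{gather}
Indeed, it is shown in \cite{EZ} that, when $A^2(\Omega)$ is identified with the
Hardy space, $T_\chi$ and $H_f^*H_g$ become generalized Toeplitz operators of
orders $0$ and $-1$ with principal symbols $\chi$ and $Q(g,f)$, and that the
Dixmier trace of such an operator of order $-d$ is the integral of its principal
symbol against $\nu$. (There $\nu$ is written as
$\alpha\wedge(d\alpha)^{d-1}/(d!(2\pi)^d)$, with $\alpha$ the contact form.) This
is \eqref{ez}. To get \eqref{weyl}, add to $T_\chi^*H_f^*H_fT_\chi$ a small
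multiple of a positive elliptic operator of order $-1$, apply the Weyl law
\cite[Theorem 13.1]{BG} to the inverse, and let the multiple tend to $0$. The
difference $H_f\chi-H_fT_\chi=H_fH_{\bar\chi}^*$ lies in $\cL^{d,\infty}$ and does
not affect the limit.

For general $\Omega$, each point of $\bO\setminus W$ has a neighborhood $U$ such
that $\Omega\cap U=G\cap U$ for some smooth strictly pseudoconvex domain
$G\subset\Omega$. We call $\chi$ \emph{elementary} if $\chi\in C_c^\infty(U)$ for
such a $U$.

\begin{lemma}\label{localization}
On any $\Omega$, formula \eqref{ez} holds if $\chi$ vanishes near $W$, and
\eqref{weyl} holds if $\chi$ is a finite sum of elementary functions with disjoint
supports.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo operators with rapidly decreasing singular
values. By the closed graph theorem these include all bounded operators with
range in $C^\infty(\overline\Omega)$. Let $U$, $G$ be as above and let
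$\zeta,\zeta'\in C_c^\infty(U)$, with $\zeta'=1$ near $\supp\zeta$. Kohn's local
regularity theorem \cite{Ko} says that $\zeta Pu$ and $\zeta Sg$ are smooth up to
the boundary if $u,g\in L^2$ vanish near $\supp\zeta$. So
$\zeta P\equiv\zeta P\zeta'$, and the same holds for the Bergman projection $P_G$
of $G$, viewed as an operator on $L^2(\Omega)$. Also
$\zeta(1-P)\zeta'P_G=\zeta S(\dbar\zeta')P_G\equiv0$. Since $P_GP=1_GP$, we obtain
$$
\zeta P_G\equiv\zeta P\zeta'P_G\equiv\zeta PP_G=\zeta P1_G\equiv\zeta P .
$$
Take adjoints and use nested cut-off functions. It follows that, for elementary
$\chi$, the operators $X\chi$ and $H_f\chi$ are equivalent to the corresponding
operators on $G$. So both formulas hold for elementary $\chi$.

If $\chi\in C_c^\infty(\Omega)$, then $P\chi\equiv0$. The first assertion now follows
by a partition of unity. For the second, let $\chi=\sum\chi_i$, and choose
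$\zeta_i$ with disjoint supports and $\zeta_i=1$ near $\supp\chi_i$. Then
$H_f\chi_i\equiv\zeta_iH_f\chi_i$. The sum of the latter operators is an orthogonal
direct sum, so their counting functions add.
\end{proof}

\begin{theorem}\label{formula}
Let $\Omega$ be admissible. Then every Hankel operator with smooth symbol is in
$\cL^{2d,\infty}$, and
$$
\lim_{n\to\infty}n\,\mu_n(H_f)^{2d}=\int Q(f)^d\,d\nu .
$$
The following Dixmier traces are independent of $\omega$ and are given by
absolutely convergent integrals:
$$
\tro\prod_{j=1}^dH_{f_j}^*H_{g_j}=\int\prod_{j=1}^dQ(g_j,f_j)\,d\nu,\qquad
\tro\prod_{j=1}^d[T_{f_j},T_{g_j}]=\int\prod_{j=1}^d\{f_j,g_j\}_b\,d\nu .
$$
\end{theorem}

\begin{proof}
All the integrands are $O(\lambda_1^{-d})$, so the integrals converge. By Kohn's
formula $H_f=S(\dbar f)P$. Hence $H_f$ and $[P,f]=H_{\bar f}^*-H_f$ are in
$\cL^{2d,\infty}$ by Proposition \ref{clr}.

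Choose finite sums $0\le\chi_k\le1$ of elementary functions with disjoint
supports, such that $\chi_k=1$ near compact sets $K_k\subset\bO\setminus W$ with
$\sigma(\bO\setminus K_k)\to0$. Choose smooth functions $0\le\zeta_k\le1$, equal to
$1$ near $\bO$ and supported in $\{\delta\le1/k\}$. Put
$\xi_k=(1-\chi_k)\zeta_k$. Then $1-\chi_k-\xi_k$ has compact support in $\Omega$, so
that
$$
H_f-H_f\chi_k\equiv H_f\xi_k=S\xi_k(\dbar f)P+S(\dbar f)[P,\xi_k].
$$
The last term is in $\cL^{d,\infty}$, and $\Delta(S\xi_k)\to0$ by \eqref{small}. Thus
\begin{equation}\label{approx}
\Delta(H_f-H_f\chi_k)\to0 .
\end{equation}
The Weyl law follows from Lemma \ref{localization} and dominated convergence.

Apply \eqref{approx} to the last factor of $X$. The other $2d-1$ factors are in
$\cL^{2d,\infty}$, so $\limsup_nn\mu_n(X-X\chi_k)\to0$ as $k\to\infty$. Hence
$\tro X=\lim_k\tro(X\chi_k)$, and Lemma \ref{localization} gives the first trace
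formula. The second follows from it, because
$[T_f,T_g]=H_{\bar g}^*H_f-H_{\bar f}^*H_g$ and
$\{f,g\}_b=Q(f,\bar g)-Q(g,\bar f)$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\Omega\subset\C^d$, $d\ge2$, be a smooth bounded pseudoconvex domain. Suppose
that $\bO$ is real analytic, or that $\Omega$ is convex, or that $d=2$. Then the
following are equivalent:
\begin{itemize}
\item[(i)] $I(\Omega)<\infty$;
\item[(ii)] $N\in\cL^{d,\infty}$;
\item[(iii)] $[T_f,T_g]\in\cL^{d,\infty}$ for all $f,g\in C^\infty(\overline\Omega)$;
\item[(iv)] $A^d\in\cL^{1,\infty}$.
\end{itemize}
When they hold, so do the formulas of Theorem \ref{formula}. The implications
{\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)}$\Rightarrow${\rm(i)} are
valid on every smooth bounded pseudoconvex domain.
\end{theorem}

\begin{proof}
If (i) holds, then $\Omega$ is admissible, and Proposition \ref{clr} and Theorem
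\ref{formula} apply. Since $S^*S\le N$, (ii) implies $H_f\in\cL^{2d,\infty}$ for all
$f$, and hence (iii). Clearly (iii) implies (iv).

Finally, $A=H_{\bar z}^*H_{\bar z}$ for the tuple $\bar z=(\bar z_1,\dots,\bar z_d)$,
and $Q(\bar z)=\tr L^{-1}$. On any $\Omega$ we can choose functions
$0\le\chi_k\le1$ as in the second part of Lemma \ref{localization} that tend to
$1$ almost everywhere on $\bO\setminus W$. Since
$\mu_n(H_{\bar z})\ge\mu_n(H_{\bar z}\chi_k)$, Fatou's lemma gives
$$
\liminf_{n\to\infty}n\,\mu_n(A)^d\ge\int(\tr L^{-1})^d\,d\nu
\ge\frac{I(\Omega)}{4d\pi^d}.
$$
If $I(\Omega)=\infty$, then $n\mu_n(A^d)\to\infty$ and (iv) fails.
\end{proof}

For anti-holomorphic symbols we have $H_{\bar f}^*H_{\bar f}=[T_f^*,T_f]$. In two
variables the result then takes a simple form.

\begin{corollary}
On every smooth bounded pseudoconvex domain in $\C^2$,
$$
\lim_{n\to\infty}n\,\mu_n(A)^2=\frac1{8\pi^2}\int_{\bO\setminus W}
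\frac{d\sigma}{\lambda_1}.
$$
If this is finite, then for every holomorphic $f\in C^\infty(\overline\Omega)$
$$
\tro|H_{\bar f}|^4=\tro\big([T_f^*,T_f]^2\big)
=\frac1{8\pi^2}\int_{\bO}\frac{|Z_1f|^4}{\lambda_1}\,d\sigma .
$$
\end{corollary}

The criterion is easy to test. On $\{|z'|^{2p}+|z''|^2<1\}$, with $z'\in\C^q$,
$z''\in\C^{d-q}$, $1\le q<d$ and $p\ge2$ an integer, $q$ eigenvalues of $L$ are
comparable to $|z'|^{2p-2}$ and the others to $1$. So the Dixmier traces exist
exactly when $p(d-q)<d$. In particular $A^2\notin\cL^{1,\infty}$ on
$\{|z_1|^4+|z_2|^2<1\}$. On the other hand, the domain
$$
\big\{\big(|z_1|^2+(\operatorname{Im}z_2)^2\big)^2+(\operatorname{Re}z_2)^2<1\big\}
$$
is also of type $4$, but $\lambda_1$ is comparable to the squared distance to the
two points $(0,\pm1)$, and so the trace formula holds.

We do not know whether $I(\Omega)<\infty$ is sufficient on every smooth
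pseudoconvex domain when $d\ge3$. If such a domain is of finite type, the proof of
Proposition \ref{clr} still gives $\mu_n(N)=O(n^{-1/d}\log n)$.

\end{document}
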